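# Liouville theorems for semilinear heat equations: the Sobolev borderline and nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quittner proved that $u_t-\Delta u=u^p$ has no positive solution on $\mathbb R^n\times\mathbb R$ when $1<p<p_S$. We strengthen this theorem in two ways. First, the fixed gap $p_S-p>0$ can be replaced by a gap that tends to zero at any non-Dini rate. This covers nonlinearities of critical growth that behave like $u^{p_S}|\log u|^a$ or $u^{p_S}(\log|\log u|)^a$ near zero, for every $a>0$. Second, the theorem and the associated universal estimate hold on every complete manifold with nonnegative Ricci curvature, in the full range $1<p<p_S$.

## 1. Introduction

We consider positive classical solutions of
$$u_t-\Delta u=f(u).\tag{1.1}$$
A solution is *entire* if it is defined for all $x$ and all $t\in\mathbb R$. Put $p_S=\frac{n+2}{n-2}$ for $n\ge3$, and $p_S=\infty$ for $n\le2$.

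### Known results

For $f(u)=u^p$ on $\mathbb R^n$, Gidas and Spruck [GS] excluded stationary solutions when $1<p<p_S$. Bidaut-Véron [BV] excluded entire solutions when $1<p<n(n+2)/(n-1)^2$. Quittner [Q] reached the optimal range $1<p<p_S$.

Quittner and Souplet [QS] extended this to nonlinearities that vary regularly at $0$ with an index strictly below $p_S$. Guo, Ouyang and Xie [GOX] proved a fractional counterpart by a simpler method. Guo, Wang and Yuan [GWY] treated the Hénon equation in its full subcritical range. All these parabolic results require a strictly subcritical exponent. The elliptic theory needs no such gap: it suffices that $f(s)/s^{p_S}$ be nonincreasing and nonconstant on the range of the solution (see [LZ]).

On complete manifolds with $\mathrm{Ric}\ge0$, the elliptic theorem holds for all $1<p<p_S$ [GS]. For entire solutions, Li–Yau estimates give nonexistence when
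$$1<p<\frac{n+2+\sqrt{n^2+8n}}{2(n-1)}\quad(n\ge3),\qquad\text{or}\qquad 1<p<\frac8n\quad(n\le3);$$
see [CCM, CDM, SW]. The full range is recorded as an open conjecture by Song and Wu [SW].

### New results

Let $n\ge3$, let $f\in C^1((0,\infty))$ be positive, and define the gap
$$\delta(s)=p_S-\frac{sf'(s)}{f(s)}.$$
For $f(s)=s^p$ it is the constant $p_S-p$. We use three hypotheses.

- **(H)** There is $p_0>1$ such that $0<\delta(s)\le p_S-p_0$ for all $s>0$.
- **(H₀)** $\delta\ge\omega$ on $(0,1]$, where $\omega:(0,1]\to(0,1]$ is nondecreasing and $\int_0^1\omega(s)\,\frac{ds}s=\infty$.
- **(H∞)** $f(s)=o(s^{p_S})$ as $s\to\infty$. Moreover, $\delta(s)\ge s^{-\alpha}$ and $f(s)\ge s^q$ for large $s$, where $0<\alpha<1$ and $q>\frac n{n-2}+\alpha$.

**Theorem 1.** *Let $n\ge3$ and assume (H) and (H₀). Then (1.1) has no bounded positive solution on $\mathbb R^n\times\mathbb R$. If (H∞) also holds, it has no positive solution there at all.*

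**Theorem 2.** *Let $M$ be a complete Riemannian manifold of dimension $n\ge1$ with $\mathrm{Ric}\ge0$, and let $1<p<p_S$. Every positive solution of $u_t-\Delta u=u^p$ in $B_r(x_0)\times(t_0-r^2,t_0+r^2)$ satisfies*
$$u(x_0,t_0)\le C(n,p)\,r^{-2/(p-1)}.$$
*In particular, there is no positive solution on $M\times\mathbb R$. Positive solutions on $M\times(0,T)$ satisfy $u\le C(n,p)\big(t^{-1/(p-1)}+(T-t)^{-1/(p-1)}\big)$.*

**Theorem 3.** *Let $n\ge3$ and assume (H) and (H∞). Every positive solution of (1.1) in $B_r\times(-r^2,r^2)\subset\mathbb R^n\times\mathbb R$ satisfies $u(0,0)\le C(n,f,r)$.*

Theorem 2 proves the conjecture above, and its case $M=\mathbb R^n$ is Quittner's theorem. Hypotheses (H) and (H₀) hold for every $s^p$ with $1<p<p_S$. If $\delta$ is nondecreasing near $0$ and (H) holds, then (H₀) says exactly that
$$f(s)/s^{p_S}\to\infty\quad\text{as }s\to0,$$
however slowly. All three hypotheses hold for
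$$f(s)=s^{p_S}\,\frac{\log^a(K+1/s)}{\log^b(K+s)},\qquad a,b>0,\quad \log K>\tfrac{n-2}4(a+b).$$
This nonlinearity has index $p_S$ at both $0$ and $\infty$. Its scaling limits have positive steady states, so the compactness argument of [Q] gives no contradiction.

Theorem 1 is sharp on this logarithmic scale. Take $b=0$. For $a>0$ there is no bounded positive entire solution. For $a\le0$ and $K>1$, the ratio $f(s)/s^{p_S}$ is nondecreasing. Pohozaev's identity then prevents radial solutions of $-\Delta u=f(u)$ from reaching zero, so bounded positive steady states exist.

We do not know whether (H₀) can be dropped when (H) holds. Also, Theorem 1 does not subsume [QS], which covers systems and less regular nonlinearities.

### Method

We start from the identity of Obata and Gidas–Spruck, whose parabolic use goes back to [BV]. We keep the weight belonging to the *critical* exponent and treat $u_t$ as an error. The principle of controlling energy by dissipation comes from [Q] and also underlies [GOX, GWY].

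Applied to $u+1$, the identity gives a local energy bound (Lemma 2), and hence Theorem 2. Applied to $u$, it gives a dissipation bound that is *linear* in the gap (Lemma 4). Summing that bound over all scales proves Theorem 1. No earlier Liouville theorem is used.

## 2. Integral inequalities

In this section $M$ is complete and $\mathrm{Ric}\ge0$. We write $Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ for $X_0=(x_0,t_0)$. This is a ball for the metric $d_P=\max\{d(x,x'),|t-t'|^{1/2}\}$.

A *cutoff for $(A,A')$* is a smooth function $0\le\zeta\le1$, equal to $1$ on $A$, with compact support in the interior of $A'$. Cutoffs for $(Q_r,Q_{2r})$ exist with $|\zeta_t|+|\nabla\zeta|+|\Delta\zeta|\le C(n,r)$, by [CC, Theorem 6.33]. Constants may depend on such bounds.

Fix a real number $N\ge n$ with $N>2$, and put
$$\theta=\frac2{N-2},\qquad P=1+2\theta.$$
In Lemmas 1–4 we assume
$$f>0,\qquad sf'(s)\ge p_0f(s),\qquad p_0>\max\{1,\theta-1\}.$$
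For $N=n\ge3$, the last condition is just $p_0>1$. These assumptions give $f(\sigma)\le(\sigma/s)^{p_0}f(s)$ for $\sigma\le s$. Hence $F(s):=\int_0^sf\le sf(s)/(p_0+1)$.

By interior regularity, $\nabla u$ and $u_t$ belong to $W^{2,1}_{r,\rm loc}$ for all finite $r$. This justifies the computations below.

Let $\varphi$ be smooth with compact support. Testing (1.1) with $u\varphi$ and $u_t\varphi$ gives
$$\iint(uf(u)-|\nabla u|^2)\varphi=\iint(uu_t\varphi+u\nabla u\cdot\nabla\varphi)=-\frac12\iint u^2(\varphi_t+\Delta\varphi),\tag{2.1}$$
$$\iint(u_t^2\varphi+u_t\nabla u\cdot\nabla\varphi)=\iint\Big(\frac12|\nabla u|^2-F(u)\Big)\varphi_t.\tag{2.2}$$
If $\varphi\ge0$ and $\beta\ge0$ is Lipschitz, testing with $\beta(u)\varphi$ and using $f>0$ gives
$$-\iint\beta'(u)|\nabla u|^2\varphi\le\iint\Big(\int_0^u\beta\Big)|\varphi_t+\Delta\varphi|.\tag{2.3}$$
The choice $\beta(s)=\sigma e^{-s/\sigma}$ yields, for $\sigma>0$,
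$$\iint_{\{u\le\sigma\}}|\nabla u|^2\varphi\le3\sigma\iint\min(u,\sigma)\,|\varphi_t+\Delta\varphi|.\tag{2.4}$$
We also use the elementary inequality
$$\zeta^{m-2}\le\zeta^my+\min\{1,y^{-(m-2)/2}\}\qquad(0\le\zeta\le1,\ y>0,\ m>2).\tag{2.5}$$
It follows by separating the cases $\zeta^2y\ge1$ and $\zeta^2y<1$.

**Lemma 1.** *Let $u$ be a positive solution of (1.1), $\zeta$ a cutoff, and $m\ge4$ an integer. Let $z=u+a$ with $a\in\{0,1\}$. Then*
$$\iint\zeta^mz^{-\theta}\Big(\frac{Pf(u)}z-f'(u)\Big)|\nabla u|^2\le C\iint z^{-\theta}\Big[\zeta^mu_t^2+\zeta^{m-2}(|\nabla u|^2+u^2)\Big],\tag{2.6}$$
$$\iint\zeta^mu_t^2\le C\iint\zeta^{m-2}(|\nabla u|^2+u^2).\tag{2.7}$$
*The constants depend only on $N,p_0,m$ and the bounds for $\zeta$.*

*Proof.* Put $\varphi=\zeta^m$, $v=z^{-\theta}$ and $T=\nabla^2v-\frac{\Delta v}N\mathrm{Id}$. Since $N\ge n$, we have $|T|^2\le\langle T,\nabla^2v\rangle$. Bochner's formula gives
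$$\operatorname{div}(v^{1-N}T\nabla v)=v^{1-N}\big[\langle T,\nabla^2v\rangle+\mathrm{Ric}(\nabla v,\nabla v)\big]+\frac{N-1}Nv^{-N}\nabla v\cdot\nabla\Big(v\Delta v-\frac N2|\nabla v|^2\Big).$$
Direct computation shows that
$$v\Delta v-\frac N2|\nabla v|^2=-\theta z^{-P}\Delta z,\qquad v^{-N}\nabla v=-\theta z^{1+\theta}\nabla z,\qquad v^{1-N}|\nabla v|^2=\theta^2z^{-\theta}|\nabla z|^2.$$
Multiply the divergence identity by $\varphi$, integrate, and absorb $T$ by Young's inequality. This gives
$$\iint\varphi\,z^{1+\theta}\nabla z\cdot\nabla(z^{-P}\Delta z)\le C\iint\zeta^{m-2}z^{-\theta}|\nabla u|^2.$$
Since $\Delta z=u_t-f(u)$, the left side equals the left side of (2.6) plus $I_1-PI_2$, where
$$I_1=\iint\varphi z^{-\theta}\nabla u\cdot\nabla u_t,\qquad I_2=\iint\varphi z^{-\theta-1}|\nabla u|^2u_t.$$

Let $F_a(u)=\int_0^u(s+a)^{-\theta}f(s)\,ds$. Integration by parts in time and in space, respectively, gives
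$$I_1-\frac\theta2I_2=-\frac12\iint\varphi_tz^{-\theta}|\nabla u|^2,$$
$$I_1-\theta I_2=-\iint z^{-\theta}(\varphi u_t^2+u_t\nabla u\cdot\nabla\varphi)-\iint\varphi_tF_a(u).$$
These two equations determine $I_1$ and $I_2$. Every term on their right sides, except the last, is bounded in absolute value by the right side of (2.6).

For the last term, note that $s+a\ge(s/u)z$ for $s\le u$. Hence $F_a(u)\le z^{-\theta}uf(u)/(p_0+1-\theta)$. Testing (1.1) with $\zeta^{m-1}z^{-\theta}u$ gives
$$\iint\zeta^{m-1}z^{-\theta}uf(u)\le C\iint z^{-\theta}\big[\zeta^{m-1}u|u_t|+\zeta^{m-1}|\nabla u|^2+\zeta^{m-2}u|\nabla u|\big].$$
This is also bounded by the right side of (2.6), so (2.6) follows.

For (2.7), identity (2.2) gives
$$\iint\zeta^mu_t^2\le C\iint\big(\zeta^{m-2}|\nabla u|^2+\zeta^{m-1}uf(u)\big).$$
Apply the first equality of (2.1) with $\zeta^{m-1}$, and absorb the term containing $u_t$. ∎

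**Lemma 2.** *Suppose $f(1)=1$ and let $u$ be a positive solution in $Q_8$. Put*
$$w(s)=(1+s)^{-\theta}\Big(\frac{Pf(s)}{1+s}-f'(s)\Big).$$
*Assume that, for some $\varepsilon>0$ and $B,\tau\ge1$,*
$$w(u)\ge B\big((u/\tau)^\varepsilon-1\big)\quad\text{in }Q_8.\tag{2.8}$$
*Then*
$$\iint_{Q_1}\big(u_t^2+|\nabla u|^2+u^2+uf(u)\big)\le C(n,N,p_0,\varepsilon)\,\tau\,|B_1|.$$

Condition (2.8) holds for suitable $B$ and $\tau$ whenever $w$ is bounded below and $\liminf_{s\to\infty}s^{-\varepsilon}w(s)>0$.

*Proof.* Divide the volume measure by $|B_1|$. By Bishop–Gromov, $Q_8$ then has measure at most $C(n)$. Fix $m$ large in terms of $p_0$ and $\varepsilon$. Note that $f(s)\ge s^{p_0}$ for $s\ge1$.

We first use the standard Kaplan-type mass bound. If $\zeta$ is a cutoff for $(Q_4,Q_8)$, testing with $\zeta^m$ gives $\iint\zeta^mf(u)\le C\iint\zeta^{m-2}u$. By Young's inequality, $\iint_{Q_4}u\le C$. Then (2.4) gives
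$$\iint_{Q_2\cap\{u\le\sigma\}}|\nabla u|^2\le C\sigma\qquad(\sigma>0).\tag{2.9}$$

Now let $\zeta$ be a cutoff for $(Q_1,Q_2)$ and put $I=\iint\zeta^{m-2}|\nabla u|^2$. By (2.1),
$$\iint\zeta^muf(u)\le I+C\iint\zeta^{m-2}u^2.$$
Also $\zeta^{m-2}u^2\le\eta\zeta^muf(u)+C_\eta$ for each $\eta>0$. Together with (2.7), these inequalities give
$$\iint\big(\zeta^mu_t^2+\zeta^muf(u)+\zeta^{m-2}u^2\big)\le C(I+1).\tag{2.10}$$
Apply (2.6) with $a=1$, so that $z^{-\theta}\le1$. By (2.8), (2.10) and $B\ge1$,
$$\iint\zeta^m(u/\tau)^\varepsilon|\nabla u|^2\le C(I+1).$$
Now use (2.5) with $y=\eta(u/\tau)^\varepsilon$. For $\varepsilon(m-2)\ge4$ we obtain
$$I\le C\eta(I+1)+C_\eta\iint_{Q_2}\min\{1,(\tau/u)^2\}|\nabla u|^2.$$
By (2.9), the last integral is at most $C\sum_{k\ge0}4^{-k}2^k\tau\le C\tau$. Taking $\eta$ small gives $I\le C\tau$, and (2.10) completes the proof. ∎

**Point selection.** We use a standard form of the doubling argument of [PQS]. Let $u$ be a positive solution near $\overline{Q_r(X_0)}$ and put $h=\sqrt{f(u)/u}$. Let $X_1$ maximize $(r-d_P(X,X_0))h(X)$ on $\overline{Q_r(X_0)}$. Call the maximum $2K$, and put $\rho=1/h(X_1)$. Then
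$$2K\ge rh(X_0),\qquad h(X_1)\ge h(X_0),\qquad h\le2/\rho\ \text{ on }Q_{K\rho}(X_1)\subset Q_r(X_0).$$
If $K\ge1$, then $e^{-4(t-t_1)/\rho^2}u$ is a subsolution of the heat equation in $Q_\rho(X_1)$. The $L^2$ mean value inequality for nonnegative subsolutions under $\mathrm{Ric}\ge0$ [L, Chapter 14] gives
$$u(X_1)^2\le\frac{C(n)}{\rho^2|B_\rho(x_1)|}\iint_{Q_\rho(X_1)}u^2.\tag{2.11}$$

## 3. Proof of Theorem 2

Since $1<p<p_S$, we can choose $N\ge n$, $N>2$, such that $1+\theta<p<1+2\theta$. For $f(s)=s^p$, the function $w$ is bounded below, and
$$w(s)\sim(P-p)s^{p-1-\theta}\quad\text{as }s\to\infty.$$
Thus Lemma 2 applies with constants depending only on $n$ and $p$. Rescale the metric, time and $u$. We find that every positive solution in $Q_{8R}$ satisfies
$$\iint_{Q_R}\big(u_t^2+R^{-2}u^{p+1}\big)\le C|B_R|R^{-n-\gamma},\qquad\gamma:=\frac{2(p+1)}{p-1}-n>0.\tag{3.1}$$

After replacing $r$ by $r/2$, we may apply point selection. It suffices to show $K\le C(n,p)$. Rescale so that $\rho=1$, and hence $u(X_1)=1$. Center all cylinders at $X_1=(x_1,0)$.

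Let $1\le R\le K/8$. By (3.1) and $|B_R|\le R^n|B_1|$, there is $t'\in(-R^2,R^2)$ with
$$\int_{B_1}u(\cdot,t')^{p+1}\le CR^{-\gamma}|B_1|.$$
For $|t|<1$, (3.1) at radius $K/8$ gives
$$\int_{B_1}|u(\cdot,t)-u(\cdot,t')|^2\le2R^2\iint_{Q_{K/8}}u_t^2\le CR^2K^{-\gamma}|B_1|.$$
By (2.11) and Hölder's inequality,
$$1\le CR^{-2\gamma/(p+1)}+CR^2K^{-\gamma}.$$
Fix $R=R(n,p)\ge1$ so that the first term is at most $1/2$. Then either $K<8R$ or $K^\gamma\le2CR^2$. This proves the local estimate. The other assertions follow by letting $r\to\infty$, or by taking $r^2=\min(t,T-t)$. ∎

## 4. An estimate with critical scaling

From now on $M=\mathbb R^n$ and $N=n\ge3$, so that $\theta=\frac2{n-2}$ and $P=p_S$. Cylinders are centered at the origin. Put
$$\varrho=(|x|^4+t^2)^{1/4},\qquad S(R)=\iint_{Q_R}\Big(u_t^2+\frac{|x|^2|\nabla u|^2+u^2}{\varrho^4}\Big).$$
The weight $\varrho^{-4}$ is locally integrable because $n+2>4$. The quantity $S(R)$ for $u$ equals $S(1)$ for the rescaled function $R^{1/\theta}u(Rx,R^2t)$.

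We use three nested cylinders lying in the past:
$$\Omega_0=\overline{B_2}\times[-4,-3],\qquad\Omega_1=\overline{B_3}\times[-5,-2],\qquad\Omega_2=\overline{B_4}\times[-6,-1].$$
Up to null sets they are contained in $Q_4\setminus Q_1$. Set
$$E=\iint_{\Omega_0}|\nabla u|^2.$$
The next lemma replaces the Giga–Kohn monotonicity formula used in [Q].

**Lemma 3.** *Every positive solution near $\overline{Q_4}$ satisfies*
$$S(1)\le C(n,p_0)\big(E+S(4)-S(1)\big).$$

*Proof.* Put $D=S(4)-S(1)$. Write $S(1)=A_1+A_2+A_3$, where $A_1,A_2,A_3$ are the integrals over $Q_1$ of $u_t^2$, $\varrho^{-4}|x|^2|\nabla u|^2$ and $\varrho^{-4}u^2$.

Let $\zeta=\eta(x)\xi(t)$ be a cutoff for $\big(B_1\times[-3,1],\,B_2\times(-4,2)\big)$, with $\xi$ nondecreasing for $t<0$ and nonincreasing for $t>0$. Then $|\nabla\zeta|\le C|x|$. Also $\chi=(\zeta_t)_+$ is smooth and supported in $\Omega_0$.

The space-time divergence of $\varrho^{-4}(x,2t)$ is $(n-2)\varrho^{-4}$. Therefore
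$$(n-2)\iint\zeta u^2\varrho^{-4}=-\iint\varrho^{-4}(x\cdot\nabla+2t\partial_t)(\zeta u^2).$$
By Cauchy–Schwarz we obtain the Hardy inequality
$$A_3\le C(A_1+A_2+D).\tag{4.1}$$

Next put $\gamma_0=1/(p_0+1)<1/2$ and
$$W=\Big(\frac12-\gamma_0\Big)|\nabla u|^2+\gamma_0uf(u)-F(u)\ge\Big(\frac12-\gamma_0\Big)|\nabla u|^2.$$
Use (2.2) with $\varphi=\psi$ and (2.1) with $\varphi=\psi_t$, and integrate by parts in time. This gives
$$\iint\big[u_t^2\psi+u_t\nabla u\cdot\nabla\psi+\gamma_0uu_t(\psi_t+\Delta\psi)-W\psi_t\big]=0.\tag{4.2}$$
We take $\psi=(K+\phi)\zeta$, where $K>0$ is a constant and $\phi=\arg(t+i|x|^2)\in[0,\pi]$. The function $\phi$ is smooth away from the origin, and
$$\phi_t=-|x|^2\varrho^{-4},\qquad|\nabla\phi|\le2|x|\varrho^{-2},\qquad|\phi_t|+|\Delta\phi|\le C\varrho^{-2}.$$
This choice is admissible: cutting out $Q_r$ changes (4.2) by $O(r^n)$ as $r\to0$.

Outside $Q_1$ we have $|\nabla\psi|\le C_K|x|$, $|\psi_t|+|\Delta\psi|\le C_K$ and $\psi_t\le C_K\chi$. By (2.1), $\iint W\chi\le C(E+D)$. So the part of (4.2) outside $Q_1$ is at least $-C_K(E+D)$.

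Inside $Q_1$ we have $\psi=K+\phi$. It follows that
$$KA_1+\Big(\frac12-\gamma_0\Big)A_2\le C\sqrt{A_1(A_2+A_3)}+C_K(E+D),$$
with $C$ independent of $K$. Insert (4.1) and take $K$ large. This gives $A_1+A_2\le C(E+D)$, and (4.1) then bounds $A_3$. ∎

We now combine Lemmas 2 and 3. Assume (H). Then $f(s)/s$ increases from $0$ to $\infty$, so for each $R>0$ there is a unique $c=c(R)$ with $f(c)/c=R^{-2}$.

The function $U=c^{-1}u(Rx,R^2t)$ solves (1.1) with nonlinearity $g(s)=R^2f(cs)/c$, and $g(1)=1$. Its weight in Lemma 2 is
$$w(s)=\frac{g(s)}{s(1+s)^\theta}\Big(\delta(cs)-\frac P{1+s}\Big).\tag{4.3}$$
If $u$ is a solution in $Q_{8R}$ and $U$ satisfies (2.8), the two lemmas give
$$S(R/4)\le C\iint_{Q_R}\big(u_t^2+R^{-2}|\nabla u|^2+R^{-4}u^2\big)\le C\,c^2R^{n-2}\,\tau.\tag{4.4}$$

**Proof of Theorem 3.** Take $R=r/16$. By (H) and (H∞), the weight (4.3) is bounded below. For large $s$ it is at least a positive multiple of $s^{q-1-\theta-\alpha}$, and this exponent is positive. Hence (4.4) gives $S(r/64)\le C(n,f,r)$, with $S$ centered at any point of $\overline{Q_{r/2}}$.

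Apply point selection in $Q_{r/2}$. We may assume $h(0,0)\ge64/r$, since otherwise $u(0,0)$ is already bounded. Then $K\ge1$ and $\rho\le r/64$. By (2.11),
$$u(X_1)^2\le C\rho^{-n-2}\iint_{Q_\rho(X_1)}u^2\le C\rho^{2-n}.$$
Raise this to the power $\theta$ and use $\rho^{-2}=f(u(X_1))/u(X_1)$. We get
$$u(X_1)^{p_S}\le Cf(u(X_1)).$$
Since $f(s)=o(s^{p_S})$, this bounds $u(X_1)$. Finally, $h(0,0)\le h(X_1)$ gives $u(0,0)\le u(X_1)$. ∎

## 5. A dissipation bound linear in the gap

**Lemma 4.** *Let $u$ be a positive solution near $\Omega_2$. Put*
$$H=\frac{Pf(u)}u-f'(u),\qquad\mu=\min_{\Omega_2}u,\qquad D=\iint_{\Omega_2}\big(u_t^2+u^2+|x|^2|\nabla u|^2\big).$$
*Assume that $H\ge0$, and that $H\ge\kappa u^{2\theta}$ wherever $u\ge1$, where $0<\kappa\le1$. Assume also that $\iint_{\Omega_2}u\le L\mu$. Then*
$$\kappa E^{1+\theta}\le C(n,p_0,L)\,D.$$

*Proof.* Define
$$\tau_0=\kappa^{-1/(2\theta)}\ge1,\qquad\mathcal E=(D/\kappa)^{1/(1+\theta)},\qquad E(\sigma)=\iint_{\Omega_0\cap\{u\le\sigma\}}|\nabla u|^2.$$
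We must prove $E\le C\mathcal E$.

*Step 1: reduction to low levels.* Let $\zeta$ be a cutoff for $(\Omega_0,\Omega_1)$. Apply (2.6) with $a=0$ and $\theta(m-2)\ge2$.

On $\{u\ge\tau_0\}$, use (2.5) with $y=\eta(u/\tau_0)^{2\theta}\le\eta H$. For small $\eta$, the resulting term containing $H$ is absorbed by the left side of (2.6). We obtain
$$\kappa\iint_{\Omega_0\cap\{u\ge1\}}u^\theta|\nabla u|^2\le C(\mu^{-\theta}D+Y),\qquad Y:=\iint_{\Omega_1}u^{-\theta}\min\{1,(\tau_0/u)^2\}|\nabla u|^2.$$
Thus, for every $\sigma\ge1$,
$$E\le E(\sigma)+\frac{C(\mu^{-\theta}D+Y)}{\kappa\sigma^\theta}.\tag{5.1}$$
By (2.4) and the hypothesis on $\iint u$,
$$\iint_{\Omega_1\cap\{u\le\sigma\}}|\nabla u|^2\le C\min\{\sigma\mu,\sigma^2\}\qquad(\sigma>0).\tag{5.2}$$
So the level $\sigma_1=\mathcal E/\mu$ satisfies $E(\sigma_1)\le C\mathcal E$ and $\mu^{-\theta}D=\kappa\sigma_1^\theta\mathcal E$. It now suffices to find $\sigma_2\ge1$ with
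$$E(\sigma_2)\le C\mathcal E,\qquad Y\le C\big(\mu^{-\theta}D+\kappa\sigma_2^\theta\mathcal E\big).\tag{5.3}$$
Indeed, (5.1) with $\sigma=\max(\sigma_1,\sigma_2)$ then gives $E\le C\mathcal E$.

*Step 2: the energy of one level.* For $\tau\in2^{\mathbb Z}$ put
$$e_\tau=\iint_{\Omega_1\cap\{\tau<u\le2\tau\}}|\nabla u|^2,\qquad G_\tau=\iint_{\Omega_1\cap\{\tau<u\le2\tau\}}|x|^2|\nabla u|^2.$$
Then $\sum_\tau G_\tau\le D$. We claim that, for all $r>0$,
$$e_\tau\le C\tau^2r^{n-2}+r^{-2}G_\tau.$$
For $r\ge1$ this follows from (5.2). For $r<1$, the region $|x|\ge r$ contributes at most $r^{-2}G_\tau$. For the region $|x|<r$, apply (2.4) with a cutoff for $\big(B_r\times[-5,-2],\,B_{2r}\times(-6,-1)\big)$ satisfying $|\varphi_t+\Delta\varphi|\le Cr^{-2}$. This proves the claim.

Optimizing in $r$ gives
$$e_\tau\le C\tau^{4/n}G_\tau^{1-2/n}\le C\mathcal E\,(\tau/\tau_0)^{4/n}.\tag{5.4}$$
In particular, $E(\tau_0)\le C\mathcal E$.

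*Step 3: the case $n\ne4$.* Take $\sigma_2=\tau_0$. If $n\ge5$, then $0<4/n-\theta<2$. Summing (5.4) gives
$$Y\le C\tau_0^{-\theta}\mathcal E=C\kappa\tau_0^\theta\mathcal E.$$
If $n=3$, then $\theta=2$. Since $e_\tau=0$ for $\tau<\mu/2$, (5.2) gives
$$Y\le C\sum_{\tau\ge\mu/2}\frac\mu\tau\le C\le C\mu^{-2}D.$$
The last inequality uses $D\ge|\Omega_2|\mu^2$. In both cases (5.3) holds.

*Step 4: the case $n=4$.* Here $\theta=1$ and $\kappa=\tau_0^{-2}$. Put $d=\sqrt D$, so that $\mathcal E=\tau_0d$. Define
$$\ell(s)=\sqrt{\log_2(2+s/d)}\ge1,\qquad\sigma_2=\tau_0\,\ell(\tau_0).$$
By (5.2) and (5.4),
$$e_\tau/\tau\le C\tau,\qquad\sum_\tau(e_\tau/\tau)^2\le Cd^2.\tag{5.5}$$
We have $Y\le\sum_\tau\min\{1,(\tau_0/\tau)^2\}\,e_\tau/\tau$. The terms with $\tau\le d$, and those with $\tau>\tau_0$, contribute at most $Cd$. At most $2\ell(\tau_0)^2$ terms remain. Cauchy–Schwarz therefore gives
$$Y\le Cd\,\ell(\tau_0)=C\kappa\sigma_2\mathcal E.$$

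It remains to bound $E(\sigma_2)$. Put
$$\nu_\tau=\frac1\tau\iint_{\{\tau<u\le2\tau\}}\zeta|\nabla u|^2\le\frac{e_\tau}\tau.$$
For dyadic $\tau'<\tau$, let $\beta$ equal $1$ on $[2\tau',\tau]$, vanish outside $(\tau',2\tau)$, and be linear on the two remaining intervals. Then $\int_0^u\beta\le u^2/\tau'$, so (2.3) gives
$$\nu_\tau\le\nu_{\tau'}+CD/\tau'.$$
This is trivially true for $\tau'=\tau$ as well.

If $\tau\ge d$, square this inequality and sum over dyadic $\tau'\in[d,\tau]$. There are at least $\ell(\tau)^2/2$ such levels, so (5.5) yields
$$\nu_\tau\le Cd/\ell(\tau).$$
For $\tau<d$, the same bound follows directly from (5.5). Finally, $\ell(\sigma_2)\le(\sigma_2/\tau)^{1/2}\ell(\tau)$ for $\tau\le\sigma_2$. Hence
$$E(\sigma_2)\le\sum_{\tau<\sigma_2}\tau\nu_\tau\le\frac{Cd\,\sigma_2}{\ell(\sigma_2)}\le Cd\,\tau_0=C\mathcal E.$$
This proves (5.3) and the lemma. ∎

## 6. Proof of Theorem 1

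Under (H∞), Theorem 3 shows that every positive entire solution is bounded. So it suffices to exclude bounded solutions under (H) and (H₀).

Suppose $u$ is such a solution. Rescaling $u$, $x$ and $t$, we may assume $u\le1$ and $f(1)=1$. This preserves (H). It also preserves (H₀), after multiplying $\omega$ by a positive constant, because $\delta$ is positive and continuous. Then
$$s^P\le f(s)\le s^{p_0}\qquad(0<s\le1).\tag{6.1}$$

For $j\ge0$ define
$$\Lambda_j=4^{j/\theta},\qquad u_j(x,t)=\Lambda_ju(4^jx,16^jt),\qquad\omega_j=\omega\big(4^{-2(j+1)/(p_0-1)}\big),$$
$$S_j=S(4^j),\qquad D_j=S_{j+1}-S_j,\qquad E_j=\iint_{\Omega_0}|\nabla u_j|^2,\qquad\mu_j=\min_{\Omega_2}u_j.$$
The sequence $S_j$ is nondecreasing and $S_0>0$. The sequence $\omega_j$ is nonincreasing, and (H₀) gives
$$\sum_j\omega_j=\infty.\tag{6.2}$$
We shall contradict (6.2). Constants may now depend on $u$, but not on $j$.

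**Step 1: a growth bound.** We claim that
$$S_j\le C\omega_j^{-(n+2)/2}.\tag{6.3}$$
Use the normalization of (4.3) with $R=4^{j+1}$. By (6.1), $R^{-2/(p_0-1)}\le c\le1$ and $\lambda:=c^2R^{n-2}\le1$. Moreover $U\le1/c$.

Put $s_1=2P/\omega_j$. For $s\le s_1$ we have
$$w(s)\ge-Pg(s_1)/s_1\ge-Ps_1^{2\theta}.$$
For $s_1\le s\le1/c$ we have $\delta(cs)\ge\omega_j$ and $g(s)/s\ge R^2(cs)^{2\theta}$. Hence
$$w(s)\ge\tfrac18\,\omega_j(\lambda s)^\theta.$$
These two bounds show that $U$ satisfies (2.8) with
$$\varepsilon=\theta,\qquad B=2Ps_1^{2\theta},\qquad\tau=\lambda^{-1}(8B/\omega_j)^{1/\theta};$$
for $s\le s_1$ we use $\tau^\theta\ge2s_1^\theta$. Now (4.4) gives $S_j\le C\lambda\tau\le C\omega_j^{-2-1/\theta}$, which is (6.3).

**Step 2: relations between consecutive scales.** By Lemma 3, there is $C_1\ge1$ with
$$S_j\le C_1(E_j+D_j).\tag{6.4}$$
Since $f>0$, we have $u_j(t)\ge e^{(t-s)\Delta}u_j(s)$ for $s<t$. Use this for $s\in[-6,-1]$ and $(x,t)\in\overline{B_1}\times[-\frac38,-\frac1{16}]$. The minimum of $u_j$ on the latter set is $4^{1/\theta}\mu_{j-1}$. The lower bound for the heat kernel therefore gives $C_2\ge1$ such that
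$$\mu_j+\iint_{\Omega_2}u_j\le C_2\,\mu_{j-1}\qquad(j\ge1).\tag{6.5}$$

Let $L>1$ be a constant, to be fixed in Step 5. Divide the indices $j\ge1$ into three classes:

- $\mathcal A$: those with $D_j>S_j/(2C_1)$;
- $\mathcal B$: those outside $\mathcal A$ with $\mu_{j-1}\le L\mu_j$;
- $\mathcal C$: those outside $\mathcal A$ with $\mu_{j-1}>L\mu_j$.

By (6.4),
$$E_j\ge\frac{S_j}{2C_1}\quad\text{and}\quad S_{j+1}\le2S_j\qquad(j\notin\mathcal A).\tag{6.6}$$

**Step 3: the class $\mathcal A$.** Along the elements of $\mathcal A$, the numbers $S_j$ grow at least geometrically. By (6.3), $\omega_j\le CS_j^{-2/(n+2)}$. Hence $\sum_{j\in\mathcal A}\omega_j<\infty$.

**Step 4: the class $\mathcal B$.** The function $u_j$ solves (1.1) with nonlinearity $f_j(s)=\Lambda_j^Pf(s/\Lambda_j)$. The corresponding function in Lemma 4 is
$$H=\delta(u_j/\Lambda_j)\,\frac{f_j(u_j)}{u_j}\ge0.$$
Where $u_j\ge1$, we have $4^{-2(j+1)/(p_0-1)}\le u_j/\Lambda_j\le1$, because $p_0-1\le2\theta$. By (H₀) and (6.1), it follows that $H\ge\omega_ju_j^{2\theta}$ there.

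For $j\in\mathcal B$, (6.5) gives $\iint_{\Omega_2}u_j\le C_2L\mu_j$. The quantity $D$ of Lemma 4 is at most $CD_j$. That lemma therefore gives $\omega_jE_j^{1+\theta}\le C_LD_j$. By (6.6),
$$\omega_j\le C_L\frac{S_{j+1}-S_j}{S_j^{1+\theta}}\le C_L\int_{S_j}^{S_{j+1}}\frac{ds}{s^{1+\theta}}.$$
Since $S_0>0$, we obtain $\sum_{j\in\mathcal B}\omega_j<\infty$ for every $L$.

**Step 5: the class $\mathcal C$.** Since $u_j\le\Lambda_j$, (2.4) and (6.5) give $E_j\le C\Lambda_j\mu_{j-1}$. By (6.6),
$$\mu_{j-1}\ge c_0\,4^{-j/\theta}\qquad(j\notin\mathcal A),$$
where $c_0>0$ is independent of $L$.

Let $j_1<j_2<\cdots$ enumerate $\mathcal C$. The ratio $\mu_j/\mu_{j-1}$ is always at most $C_2$, and it is less than $1/L$ when $j\in\mathcal C$. Hence
$$c_0\,4^{-j_k/\theta}\le\mu_{j_k-1}\le\mu_0\,C_2^{\,j_k}L^{1-k}.$$
Thus $L^{k-1}\le C_3^{\,j_k}$ for some $C_3>1$ independent of $L$.

Fix $L=C_3^2$. Then $j_k\ge2(k-1)$. Since $\omega_j$ is nonincreasing, for every $J$ we have
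$$\sum_{j\in\mathcal C,\ j\le J}\omega_j\le\sum_{0\le i\le J/2}\omega_{2i}\le\omega_0+\frac12\sum_{j=1}^J\omega_j.$$

Combining Steps 3–5 gives
$$\sum_{j=1}^J\omega_j\le C+\frac12\sum_{j=1}^J\omega_j$$
for all $J$. This contradicts (6.2) and proves Theorem 1. ∎
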